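\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\U}{{\rm U}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf A short proof of the quantum Perelomov--Popov formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the formula of Jing, Liu and Molev for the
eigenvalues of the quantum Gelfand invariants of $\U_q(\gl_n)$. Comparing
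matrix entries in one defining relation gives a two-term recurrence, whose
solution is the generating function of the eigenvalues in product form.
\end{abstract}

\section{Introduction}
\label{sec:int}

The {\em Gelfand invariants} \cite{g} are the central elements $\tr E^m$ of
$\U(\gl_n)$, where $E=[E_{ij}]$ is the matrix of standard generators. Their
values in highest weight representations were found by Perelomov and
Popov \cite{pp}. For the quantized enveloping algebra $\U_q(\gl_n)$, the role of
$E$ is taken by the matrix $M=L^-(L^+)^{-1}$, built from two triangular
generator matrices. The {\em quantum Gelfand invariants} of Reshetikhin,
Takhtadzhyan and Faddeev \cite{rtf} are the central elements $\tr_q M^m$.

Their eigenvalues in the irreducible representation $L_q(\la)$ of highest
weight $\la=(\la_1,\dots,\la_n)$ are given by the following theorem of Jing,
Liu and Molev \cite[Theorem~1.1]{jlm}. The definitions are recalled in
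Sections~\ref{sec:res} and \ref{sec:eig}. Put
\[
\ell_i=\la_i+n-i\qquad\text{and}\qquad [a]_q=\frac{q^a-q^{-a}}{q-q^{-1}}.
\]

\begin{thm}\label{thm:main}
For every $m\geqslant 0$, the element $\tr_q M^m$ acts in $L_q(\la)$ as the
scalar
\begin{equation}\label{main}
\sum_{k=1}^n q^{2\ell_k m}\prod_{i\ne k}
\frac{[\ell_i-\ell_k+1]_q}{[\ell_i-\ell_k]_q}.
\end{equation}
\end{thm}

The weight $\la$ need not be dominant or integral. The proof will show that
\eqref{main} is a polynomial in $q^{2\ell_1},\dots,q^{2\ell_n}$, which gives it
a meaning when a denominator vanishes.

Our purpose is to prove Theorem~\ref{thm:main} directly from the defining
relations of $\U_q(\gl_n)$. In Section~\ref{sec:res} we read off from them an
identity for the matrix $(L^+-uL^-)^{-1}$. In Section~\ref{sec:eig} we apply
this identity to the highest vector and obtain a telescoping product. The same
argument covers the three other families of central elements treated in
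\cite{jlm}.

The original proof passes through the quantum affine algebra. It rests on a
Liouville formula, which is established by means of crossing symmetry, the
fusion procedure, quantum determinants and quantum comatrices. A second proof
was recently given by Gurevich, Saponov and Zaitsev \cite{gsz}, for modules
labelled by partitions over the more general reflection equation algebras of even
Hecke symmetries. It uses the quantum Newton identities \cite{gps} and a double
induction with Jucys--Murphy elements. Eigenvalues of closely related invariants,
defined through the universal $R$-matrix, were expressed as sums of ratios of
quantum dimensions by Gould, Zhang and Bracken \cite{gzb}; see also Mudrov
\cite{m}. None of these tools is needed here.

The closest precedent for our argument is the method of Perelomov and Popov
themselves, from which we take the idea of finding a triangular system for the
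action of diagonal matrix entries on the highest vector. It was adapted to quantum
supergroups by Links and Zhang \cite{lz} and by Dancer, Gould and Links
\cite{dgl}. In the quantum version, as presented in \cite[Sec.~4]{dgl}, one
computes coproducts of root vectors, solves an auxiliary recurrence for the
off-diagonal contributions, and then has to find the powers of the resulting
triangular matrix. Our simplification is to take as unknowns the diagonal
entries of $(L^+-uL^-)^{-1}$ in place of those of $M^m$. The off-diagonal
contributions then never have to be computed, and the system becomes a two-term
recurrence. The concluding partial fraction expansion is the same as in
\cite{jlm}.

\section{Resolvent formulas}
\label{sec:res}

Our conventions agree with \cite{jlm}. Fix a nonzero $q\in\CC$ other than a
root of unity and write $\ka=q-q^{-1}$. In terms of the matrix units
$e_{ij}\in\End\CC^n$, the $R$-matrix is
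\begin{equation}\label{R}
R=\sum_{i\ne j}e_{ii}\ot e_{jj}+\sum_{i,j}c_{ij}\,e_{ij}\ot e_{ji},
\qquad
c_{ij}=\begin{cases}\ka&\text{if } i<j,\\ q&\text{if } i=j,\\
0&\text{if } i>j.\end{cases}
\end{equation}
The algebra $\U_q(\gl_n)$ is generated by the entries of an upper triangular
matrix $L^+=[l^+_{ij}]$ and a lower triangular matrix $L^-=[l^-_{ij}]$, both of
size $n$. Its defining relations are $l^+_{ii}l^-_{ii}=l^-_{ii}l^+_{ii}=1$ and
\begin{equation}\label{RLL}
R\,L^\pm_1L^\pm_2=L^\pm_2L^\pm_1R,\qquad R\,L^+_1L^-_2=L^-_2L^+_1R,
\end{equation}
where the subscript shows which factor of $\End\CC^n\ot\End\CC^n$ a matrix
occupies.

The {\em quantum trace} of a matrix $Z$ is $\tr_q Z=\tr DZ$, where
$D=\diag[d_1,\dots,d_n]$ and $d_i=q^{n+1-2i}$. We have
\begin{equation}\label{sums}
\sum_{i=1}^n d_i\,c_{ij}=q^n\qquad\text{and}\qquad
\sum_{j=1}^n c_{ij}\,d_j^{-1}=q^n,
\end{equation}
because $\ka\sum_{i<j}d_i=q^n-q\,d_j$ and
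$\ka\sum_{j>i}d_j^{-1}=q^n-q\,d_i^{-1}$. These are the familiar partial trace
formulas for the $R$-matrix, written in coordinates.

The matrices $L^\pm$ are invertible, being triangular with invertible diagonal
entries. With $M=L^-(L^+)^{-1}$, introduce two matrices over $\U_q(\gl_n)[[u]]$:
\[
X=[x_{ij}]=(1-uM)^{-1}=\sum_{m=0}^\infty M^mu^m,\qquad
Y=[y_{ij}]=(L^+-uL^-)^{-1}.
\]
Since $L^+-uL^-=(1-uM)L^+$, they are related by
\begin{equation}\label{XY}
X=L^+Y=1+uL^-Y.
\end{equation}
The next proposition rewrites the diagonal entries of $L^+Y$ so that the
generators $l^+_{aj}$ stand on the right.

\begin{prop}\label{prop:res}
For $i=1,\dots,n$ we have
\begin{equation}\label{key}
q^n\,x_{ii}=\sum_{j,a=1}^n d_j^{-1}c_{ia}\,y_{ja}\,l^+_{aj}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{RLL}, $R\,L^+_1(L^+_2-uL^-_2)=(L^+_2-uL^-_2)L^+_1R$, or equivalently
\[
L^+_1R\,Y_2=Y_2R\,L^+_1.
\]
Compare the coefficients of $e_{ij}\ot e_{ji}$. Only the second sum in
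\eqref{R} contributes, and we get
\[
\sum_{a=1}^n c_{aj}\,l^+_{ia}\,y_{ai}=\sum_{a=1}^n c_{ia}\,y_{ja}\,l^+_{aj}.
\]
Multiply by $d_j^{-1}$ and sum over $j$. By \eqref{sums}, the left hand side
becomes $q^n(L^+Y)_{ii}=q^nx_{ii}$.
\end{proof}

\begin{remark}\label{rem:central}
The centrality of $\tr_qM^m$ is due to \cite{rtf} and is presupposed in the
statement of the theorem in \cite{jlm}. For completeness we include the standard
argument; cf.\ \cite[Sec.~3.2]{i}. Let $P$ be the flip and set
\[
S=PR=\sum_{i\ne j}e_{ji}\ot e_{ij}+\sum_{i,j}c_{ij}\,e_{jj}\ot e_{ii}.
\]
Then $S^{-1}=S-\ka$, and $\tr_2D_2S=q^n$ by \eqref{sums}. For any matrix
$Z=[z_{ab}]$, the $(a,b)$ entry of $\tr_2D_2SZ_1S$ is
\[
\delta_{ab}\sum_{i\ne a}d_iz_{ii}+z_{ab}\sum_i d_i\,c_{ia}c_{ib}
=\delta_{ab}\tr_qZ+\ka\,q^nz_{ab},
\]
since $c_{ia}c_{ib}=\ka\,c_{i,\min(a,b)}+\delta_{ia}\delta_{ib}$. Hence
$\tr_2D_2S^{\mp1}Z_1S^{\pm1}=(\tr_qZ)\,1$. Relations \eqref{RLL} say that
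$S^{\pm1}L_1^\pm L_2=L_1L_2^\pm S^{\pm1}$ for both $L=L^+$ and $L=L^-$. They give
$S^{\pm1}L_1^\pm M_2=M_1S^{\pm1}L_1^\pm$, and so
\[
L_1^\pm M_2^m=S^{\mp1}M_1^mS^{\pm1}L_1^\pm
\]
for all integers $m$. Applying $\tr_2D_2$, we find that $\tr_qM^m$ commutes with
$L^\pm$.
\end{remark}

\section{Eigenvalues of quantum traces}
\label{sec:eig}

The module $L_q(\la)$ is generated by a highest vector $\xi\ne0$ satisfying
\begin{equation}\label{hw}
l^+_{ij}\,\xi=\delta_{ij}\,q^{-\la_i}\xi,\qquad l^-_{ii}\,\xi=q^{\la_i}\xi.
\end{equation}
We need only the usual facts about its weights. By \eqref{RLL},
$l^-_{kk}l^\pm_{ij}=q^{\delta_{ki}-\delta_{kj}}l^\pm_{ij}l^-_{kk}$, so that
$l^\pm_{ij}$ has weight $\ve_i-\ve_j$. The $(i,j)$ entry of any product of the
matrices $L^\pm$ and their inverses then has this weight too, and hence so do the
coefficients of $y_{ij}$. The module is spanned by monomials in the $l^-_{ij}$
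with $i>j$ applied to $\xi$. Thus no weight is higher than $\la$, and the
subspace of weight $\la$ is $\CC\xi$. It follows that
\begin{equation}\label{w}
y_{ij}\,\xi=0\quad\text{for } i<j,\qquad\text{and}\qquad
y_{ii}\,\xi=d_i\,q^{\la_i}w_i\,\xi
\end{equation}
for some series $w_i\in\CC[[u]]$, where the factor $d_i\,q^{\la_i}$ is a
convenient normalization.

\paragraph{Proof of Theorem~\ref{thm:main}.}
We compute $x_{ii}\,\xi$ in two ways. When \eqref{key} is applied to $\xi$, only
the terms with $a=j$ survive, by \eqref{hw}. This gives
\begin{equation}\label{first}
q^nx_{ii}\,\xi=\sum_{j=1}^n c_{ij}\,w_j\,\xi
=\big(q\,w_i+\ka\,(w_{i+1}+\dots+w_n)\big)\,\xi.
\end{equation}
On the other hand, $x_{ii}=1+u\sum_{a\leqslant i}l^-_{ia}y_{ai}$ by \eqref{XY}.
Here the terms with $a<i$ annihilate $\xi$, by \eqref{w}, and so
\begin{equation}\label{second}
q^nx_{ii}\,\xi=\big(q^n+q^{2\ell_i+1}u\,w_i\big)\,\xi.
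\end{equation}
Put $t_i=q^n-\ka\,(w_{i+1}+\dots+w_n)$ for $i=0,\dots,n$. Comparing
\eqref{first} with \eqref{second} yields the first of the relations
\[
t_i=(q-q^{2\ell_i+1}u)\,w_i,\qquad t_{i-1}=(q^{-1}-q^{2\ell_i+1}u)\,w_i,
\]
and the second follows because $t_{i-1}=t_i-\ka\,w_i$. Since $t_n=q^n$,
eliminating the $w_i$ gives
\begin{equation}\label{product}
t_0=\prod_{i=1}^n\frac{q^{-1}-q^{2\ell_i+1}u}{1-q^{2\ell_i}u}.
\end{equation}

Now multiply \eqref{first} by $d_i$ and sum over $i$. By \eqref{sums}, we get
$(\tr_qX)\,\xi=(w_1+\dots+w_n)\,\xi$. Thus $\tr_qM^m$ multiplies $\xi$ by a
scalar $p_m$, where
\begin{equation}\label{gen}
q^n-\ka\sum_{m=0}^\infty p_mu^m=t_0.
\end{equation}
Being central, $\tr_qM^m$ acts as $p_m$ on the whole of $L_q(\la)$.

It remains to expand \eqref{product}. Treat the $q^{2\ell_i}$ as independent
variables; this is allowed, since $p_m$ is a polynomial in them by
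\eqref{product} and \eqref{gen}. The product takes the value $q^n$ at $u=\infty$.
At $u=q^{-2\ell_k}$, the numerator of its $k$-th factor equals $-\ka$, and its
$i$-th factor equals $[\ell_i-\ell_k+1]_q/[\ell_i-\ell_k]_q$ for $i\ne k$.
Therefore
\[
t_0=q^n-\ka\sum_{k=1}^n\frac{1}{1-q^{2\ell_k}u}
\prod_{i\ne k}\frac{[\ell_i-\ell_k+1]_q}{[\ell_i-\ell_k]_q},
\]
and comparison with \eqref{gen} shows that $p_m$ equals \eqref{main}.
\qed

\begin{remark}\label{rem:det}
Irreducibility was not used, so the theorem holds in every highest weight module.
The product \eqref{product} also has a simple explanation. Equations
\eqref{first} and \eqref{second} form a linear system for the $w_i$, with the
upper triangular matrix $A=[c_{ij}-\delta_{ij}\,q^{2\ell_i+1}u]$ and all right
hand sides equal to $q^n$. Subtracting $\ka$ from every entry of $A$ produces a
lower triangular matrix $A'$. The formula for the determinant of a rank one
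perturbation gives $t_0=q^n\det A'/\det A$. This ratio of ordinary triangular
determinants takes the place of the ratio of quantum determinants in \cite{jlm}.
\end{remark}

\medskip

The results of \cite{jlm} on the other three families follow from the same
calculation. Multiplying \eqref{key} by $d_i$ and summing over $i$, we get
$\tr DX=\tr D^{-1}YL^+$. Since $YL^+=\big(1-u(L^+)^{-1}L^-\big)^{-1}$, this means
that
\begin{equation}\label{other}
\tr_qM^m=\tr D^{-1}\big((L^+)^{-1}L^-\big)^m.
\end{equation}
Furthermore, $L^+-uL^-$ can also be inverted over the Laurent series in $u^{-1}$.
Proposition~\ref{prop:res} and the derivation of \eqref{product} are unchanged,
while the relevant expansions become
\[
X=-\sum_{m<0}M^mu^m\qquad\text{and}\qquad
\frac{1}{1-q^{2\ell_k}u}=-\sum_{m<0}q^{2\ell_km}u^m.
\]
Hence Theorem~\ref{thm:main} and identity \eqref{other} hold for all integers
$m$, with \eqref{main} read as a Laurent polynomial. The negative values of $m$
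account for the invariants built from $L^+(L^-)^{-1}$ and $(L^-)^{-1}L^+$.

\begin{thebibliography}{99}

\bibitem{dgl}
K. A. Dancer, M. D. Gould and J. Links,
{\it Eigenvalues of Casimir invariants for $U_q[osp(m|n)]$},
J. Math. Phys. {\bf 46} (2005), 123501; arXiv:math/0506110.

\bibitem{g}
I. M. Gelfand,
{\it Center of the infinitesimal group ring},
Mat. Sbornik {\bf 26} (1950), 103--112.

\bibitem{gzb}
M. D. Gould, R. B. Zhang and A. J. Bracken,
{\it Generalized Gel'fand invariants and characteristic identities for quantum
groups}, J. Math. Phys. {\bf 32} (1991), 2298--2303.

\bibitem{gps}
D. Gurevich, P. Pyatov and P. Saponov,
{\it Hecke symmetries and characteristic relations on reflection equation
algebras}, Lett. Math. Phys. {\bf 41} (1997), 255--264.

\bibitem{gsz}
D. Gurevich, P. Saponov and M. Zaitsev,
{\it Representations of spectrum of $GL(m)$ type quantum matrices},
arXiv:2601.11306.

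\bibitem{i}
A. P. Isaev,
{\it Lectures on quantum groups and Yang--Baxter equations},
arXiv:2206.08902.

\bibitem{jlm}
N. Jing, M. Liu and A. Molev,
{\it Eigenvalues of quantum Gelfand invariants},
J. Math. Phys. {\bf 65} (2024), 061703; arXiv:2312.13815.

\bibitem{lz}
J. R. Links and R. B. Zhang,
{\it Eigenvalues of Casimir invariants of $U_q(gl(m/n))$},
J. Math. Phys. {\bf 34} (1993), 6016--6024.

\bibitem{m}
A. Mudrov,
{\it Quantum conjugacy classes of simple matrix groups},
Comm. Math. Phys. {\bf 272} (2007), 635--660; arXiv:math/0412538.

\bibitem{pp}
A. M. Perelomov and V. S. Popov,
{\it Casimir operators for semisimple Lie groups},
Math. USSR-Izv. {\bf 2} (1968), 1313--1335.

\bibitem{rtf}
N. Yu. Reshetikhin, L. A. Takhtadzhyan and L. D. Faddeev,
{\it Quantization of Lie groups and Lie algebras},
Leningrad Math. J. {\bf 1} (1990), 193--225.

\end{thebibliography}

\end{document}
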